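\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
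\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Bounded division on singular non-Archimedean spaces]{Bounded Division and the Corona Theorem on Singular Non-Archimedean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Brian\c{c}on--Skoda division theorem for bounded functions on rigid analytic spaces with arbitrary singularities, over a complete algebraically closed field. The exponent depends only on the dimension and on a covering degree, and the constant is arbitrarily close to one. The theorem applies to open analytic polyhedra, to subsets of affine varieties cut out by strict inequalities, to tubes over convex sets, to products of planar domains, and to finite branched covers of all of these. We deduce the corona theorem for these spaces in its strong form: the space is dense in the whole Berkovich spectrum of its algebra of bounded functions. Fermat curves show that the exponent must grow linearly with the degree.
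\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H^\infty(X)$ be the algebra of bounded analytic functions on an analytic space $X$. The corona problem asks whether $X$ is dense in the spectrum of $H^\infty(X)$. Wolff's ideal problem asks whether an inequality $|g|\leq\max_i|f_i|$ puts a fixed power of $g$ in the ideal $(f_1,\dots,f_m)$. On the complex disc the first has a positive answer \cite{Car62}, and the second has one for $g^3$ but not for $g^2$ \cite{Tre02}. The corona theorem fails on Cole's Riemann surface \cite{Gam78}, and counterexamples on the ball and the polydisc have recently been announced \cite{PWY}.

Over a non-Archimedean field the corona problem has two forms. The weak form asks for bounded solutions of $\sum h_if_i=1$ when $\max_i|f_i|$ is bounded below. Van der Put solved it for the disc \cite{vdP74}, and Bartenwerfer for polydiscs \cite{Bar80}. The strong form asks for density in the Berkovich spectrum. It is a finer question, because the kernel of a multiplicative seminorm need not be a maximal ideal; see \cite{Ara17}. For the disc, Escassut showed that the seminorms with maximal kernel lie in the closure of the disc, and suggested that all seminorms might \cite{Esc16}. The question is also recorded in \cite{Kap12}.

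These results concern discs and polydiscs. In this paper we solve the strong corona problem and the ideal problem for a class of spaces that allows the following.
\begin{enumerate}[(a)]
\item Arbitrary reduced, equidimensional singularities.
\item Infinite topology, as for finite covers of the disc with infinitely many branch points.
\item Curved boundaries, as for the ball $\{\sum|z_i|^2<1\}$.
\end{enumerate}

\subsection{Main results}
Fix an algebraically closed field $K$, complete for a nontrivial non-Archimedean absolute value. Roughly speaking, a reduced rigid space has \emph{degree at most $e$} if it is exhausted by affinoids that are $e$-sheeted covers of affinoids with no metric cohomology. The covering maps need not be compatible with one another. See Definition~\ref{def:degree}. Our first result lists such spaces.

\begin{theoremA}[Theorem~\ref{thm:examples}]
The following spaces have finite degree.
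\begin{enumerate}[(a)]
\item Finite products of planar domains.
\item Tubes $\{z\in(K^\times)^n\mid(\log|z_1|,\dots,\log|z_n|)\in\Omega\}$ over open convex sets $\Omega\subseteq\bR^n$.
\item Open analytic polyhedra $\{y\in Y\mid\max_i|t_i(y)|<1\}$, where $Y$ is a reduced equidimensional affinoid and $t$ is a finite map from $Y$ to a closed unit polydisc.
\item Subsets of reduced equidimensional affine varieties defined by finitely many inequalities $|a_i|<|b_i|$ between regular functions.
\item Reduced equidimensional finite covers, with a bounded number of sheets, of spaces of finite degree.
\end{enumerate}
The spaces in (a) and (b) have degree one.
\end{theoremA}

Next comes the division theorem.

\begin{theoremB}[Theorem~\ref{thm:division}]
Let $X$ have dimension $n$ and degree at most $e$. Put $N=e(2n+3)-1$ if $e>1$, and $N=n$ if $e=1$. Let $g,f_1,\dots,f_m\in H^\infty(X)$ satisfy $|g|\leq\max_i|f_i|\leq1$ on $X$. Then for all $k\geq1$ and $\varepsilon>0$ one can write
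\[
g^{N+k}=\sum_{|\alpha|=k}h_\alpha f^\alpha,\qquad h_\alpha\in H^\infty(X),\quad\|h_\alpha\|\leq1+\varepsilon.
\]
\end{theoremB}

The singularities affect $N$ only through $e$. On a planar domain we get $g^2\in(f_1,\dots,f_m)$, the statement that fails on the complex disc. Taking $g$ constant solves the weak corona problem with explicit bounds (Corollary~\ref{cor:bezout}). Letting $k$ grow solves the strong one.

\begin{theoremC}[Theorem~\ref{thm:corona}]
If $X$ has finite degree, then $X(K)$ is dense in the Berkovich spectrum of $H^\infty(X)$.
\end{theoremC}

Theorems B and C also hold for logarithmically convex complete Reinhardt domains (Remark~\ref{rem:reinhardt}). Example~\ref{ex:fermat} shows that no exponent sublinear in $e$ works in Theorem~B, and that Theorem~C fails without a bound on the degree. We do not determine the best exponent for $e>1$, and we do not characterize the spaces on which the corona theorem holds.

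\subsection{On the proofs}
The argument has three steps.

\subsubsection*{Division on the base}
H\"ormander reduced division problems to cohomology by means of the Koszul complex \cite{Hor67}. To treat all powers of an ideal, we use the twisted Buchsbaum--Eisenbud complex from the proof of the Brian\c{c}on--Skoda theorem by Ma, McDonald, R.G.\ and Schwede \cite[\S2]{MMRGS}. The cohomological input is a vanishing theorem of Bartenwerfer and van der Put, which we extend to tubes over polytopes.

\subsubsection*{Division on a cover}
We have no uniform control of the cohomology of a singular cover $Y\to P$, so we avoid it. The given functions map $Y$ to the product of $P$ with a polydisc. The Chow equations of the image satisfy a \L ojasiewicz inequality with exponent $e$ and constant one; compare \cite{JKS92}. We divide on the product, with these equations as extra generators, and pull back to $Y$, where they vanish. Symmetric functions were used in a related way for finitely sheeted complex discs in \cite{HN85}.

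\subsubsection*{Passage to the limit}
The reduction from an open polydisc to uniform estimates on closed ones goes back to \cite{vdP74}. We give a coordinate-free version, based on a Banach limit, which applies to any relatively compact exhaustion.

\section{Preliminaries}

We write $K^\circ$ for the valuation ring of $K$, $\m$ for its maximal ideal and $\widetilde K$ for its residue field. The group $|K^\times|$ is dense in $\bR_{>0}$, so $\m^2=\m$. Rigid spaces are nonempty and reduced, and \emph{point} means $K$-point unless we speak of a Berkovich space. The closed and open unit polydiscs are $\bB^r$ and $\bD^r$. The supremum norm on $X$ is $\|\cdot\|_X$, and for a tuple $f=(f_1,\dots,f_m)$ we put $|f(x)|=\max_i|f_i(x)|$.

\subsection{Affinoids and their cohomology}
Let $\cO^\circ$ and $\cO(1)$ be the subsheaves of $\cO$ whose sections on an affinoid are the functions of norm $\leq1$ and $<1$, respectively. For an affinoid $Y$, the reduction $\widetilde\cO(Y)=\cO^\circ(Y)/\m\cO^\circ(Y)$ is a finitely generated $\widetilde K$-algebra of dimension $\dim Y$. A map $Y\to\bB^n$ is finite if and only if its reduction is finite, and in that case $\cO^\circ(Y)$ is a finite $\cO^\circ(\bB^n)$-module \cite[\S6.3.5, \S6.4.1]{BGR84}.

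A \emph{planar affinoid} is a closed disc with finitely many smaller open discs removed, all radii lying in $|K^\times|$.

\begin{theorem}\label{thm:cited}
Let $P$ be an affinoid.
\begin{enumerate}[(a)]
\item $H^i(P,\cF)=0$ for every abelian sheaf $\cF$ and every $i>\dim P$ \cite[1.4.13]{vdP82}.
\item If $P$ is a product of planar affinoids, then $H^i(P,\cO(1))=0$ for all $i>0$ \cite{Bar79}, \cite[Theorem~3.15]{vdP82}.
\item The sheaf $\cO/\cO(1)$ is overconvergent \cite[1.5.2]{vdP82}. Hence its cohomology is that of the corresponding sheaf on the Berkovich space of $P$; see \cite[\S1]{KST20}.
\end{enumerate}
\end{theorem}

The stalk of $\cO/\cO(1)$ at a Berkovich point $y$ is $\mathcal H(y)/\{|a|<1\}$, where $\mathcal H(y)$ is the completed residue field.

\subsection{Relative compactness}
A Banach space is of \emph{countable type} if it has a dense subspace of countable dimension. Such a space has a Schauder basis, so every bounded surjection onto it from a Banach space has a bounded linear section. Moreover, for each $\varepsilon>0$, a functional of norm one on a subspace extends to a functional of norm at most $1+\varepsilon$ \cite[Theorem~3.16]{vR78}.

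For an affinoid subdomain $Y'$ of an affinoid $Y$, we write $Y'\Subset Y$ if there is a finite map $t\colon Y\to\bB^r$ with $\|t_i\|_{Y'}<1$ for all $i$. This relation is preserved by products and by inverse images under finite maps.

\begin{lemma}\label{lem:nuclear}
If $Y'\Subset Y$, there are uniformly bounded functionals $\mu_s\colon\cO(Y)\to K$ and elements $b_s\in\cO(Y')$ with $\|b_s\|_{Y'}\to0$, such that $u|_{Y'}=\sum_{s\geq1}\mu_s(u)b_s$ for all $u\in\cO(Y)$.
\end{lemma}

\begin{proof}
Take $t$ as in the definition, and let $v_1,\dots,v_q$ generate $\cO(Y)$ over $\cO(\bB^r)$. A bounded linear section of $\cO(\bB^r)^q\to\cO(Y)$ gives expansions $u=\sum_{l,\alpha}\mu_{l,\alpha}(u)\,t^\alpha v_l$ with the $\mu_{l,\alpha}$ uniformly bounded. The elements $t^\alpha v_l$ tend to zero on $Y'$.
\end{proof}

\subsection{The spectrum}
For a Banach $K$-algebra $A$, the Berkovich spectrum $\cM(A)$ is the set of bounded multiplicative seminorms $\varphi\colon A\to\bR_{\geq0}$, with the topology of pointwise convergence \cite{Ber90}. These seminorms are ultrametric and satisfy $\varphi\leq\|\cdot\|$. A point $x\in X$ defines the element $f\mapsto|f(x)|$ of $\cM(H^\infty(X))$.

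\section{Acyclic affinoids}

In this section we introduce the affinoids that will serve as bases of covers, and prove a division theorem on them.

\subsection{Definition and examples}

\begin{definition}
A smooth connected affinoid $P$ is \emph{acyclic} if $H^i(P\times\bB^r,\cO(1))=0$ for all $i>0$ and $r\geq0$.
\end{definition}

If $P$ is acyclic, then so is $P\times\bB^r$. Also $\m\cdot H^i(P,\cO^\circ)=0$ for $i>0$, because multiplication by an element of $\m$ on $\cO^\circ$ factors through $\cO(1)$. Products of planar affinoids are acyclic by Theorem~\ref{thm:cited}(b).

Put $\tau(z)=(\log|z_1|,\dots,\log|z_n|)$. By a \emph{polytope} we mean a compact set $\Delta\subseteq\bR^n$ with nonempty interior, defined by finitely many inequalities $\langle\nu,u\rangle\leq c$ with $\nu\in\bZ^n\setminus\{0\}$ and $c\in\log|K^\times|$. Then $\tau^{-1}(\Delta)$ is a connected Weierstrass domain in a product of annuli. The monomials $z^\nu$ are an orthogonal basis of its ring of functions, and $\|z^\nu\|=\max_{u\in\Delta}\exp\langle\nu,u\rangle$.

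\begin{proposition}\label{prop:toric}
For every polytope $\Delta$, the affinoid $\tau^{-1}(\Delta)$ is acyclic.
\end{proposition}

\begin{proof}
Fix $r\geq0$, and let $Z_1,\dots,Z_r$ be the coordinates of $\bB^r$. For a polytope $E$, let $T_E$ be the Berkovich space of $\tau^{-1}(E)\times\bB^r$. Put $\cQ=\cO/\cO(1)$. By Tate's acyclicity theorem and Theorem~\ref{thm:cited}(c), we must show that $H^i(T_\Delta,\cQ)=0$ for $i>0$ and that $\cO(T_\Delta)\to H^0(T_\Delta,\cQ)$ is onto.

Choose a box $B_0$ containing $\Delta$ in its interior, and consider the proper map $\tau\colon T_{B_0}\to B_0$. For $E\subseteq B_0$, the sheaf $\cQ$ on $T_{B_0}$ restricts to the sheaf $\cQ$ on $T_E$, since the stalks agree. Each $u\in\Delta$ has a basis of neighborhoods consisting of boxes $B$, and Theorem~\ref{thm:cited}(b) applies to $T_B$. Taking the colimit over these boxes gives $(R^i\tau_*\cQ)_u=0$ for $i>0$, and
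\[
(\tau_*\cQ)_u=\bigoplus_{\nu,\alpha}\Bigl(K\big/\{c:|c|<\exp(-\langle\nu,u\rangle)\}\Bigr)\,z^\nu Z^\alpha .
\]
Let $\cN$ be the quotient of the constant sheaf $K$ on $\bR$ with stalks $\cN_s=K/\{|c|<\exp(-s)\}$, and let $\cQ_\nu$ be its pullback to $\Delta$ along $\langle\nu,\cdot\rangle$. The maps $c\mapsto cz^\nu Z^\alpha$ identify $\bigoplus_{\nu,\alpha}\cQ_\nu$ with $\tau_*\cQ|_\Delta$. By proper base change and the compactness of $\Delta$,
\[
H^i(T_\Delta,\cQ)=\bigoplus_{\nu,\alpha}H^i(\Delta,\cQ_\nu).
\]

The linear form $\langle\nu,\cdot\rangle$ maps $\Delta$ onto a compact interval $J$, with compact convex fibers. So $H^i(\Delta,\cQ_\nu)=H^i(J,\cN)$ by the Vietoris--Begle theorem \cite[\S2.7]{KS90}. Global sections of $\cN$ surject onto every stalk, which gives $H^i(J,\cN)=0$ for $i>0$ \cite[Lemma~2.7.3]{KS90}.

It remains to see that $K\to H^0(J,\cN)$ is onto. A section is represented by constants $c_1,\dots,c_q$ on consecutive closed subintervals. At their common endpoints $s_1<\dots<s_{q-1}$ we have $|c_l-c_{l+1}|<\exp(-s_l)$. Thus $c_l$ and $c_{l+1}$ agree in $\cN_s$ for every $s\leq s_l$, and $c_q$ represents the section on all of $J$.
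\end{proof}

\subsection{Division on acyclic affinoids}
The complex $\cG$ below is a truncation of the twisted complex in \cite[\S2.2]{MMRGS}.

\begin{proposition}\label{prop:base}
Let $P$ be an acyclic affinoid of dimension $d$, and let $f_1,\dots,f_m\in\cO^\circ(P)$ have no common zero. If $k\geq1$ and $G\in\cO(P)$ satisfies $|G|\leq|f|^{d+k}$ on $P$, then
\[
\m\,G\subseteq(f_1,\dots,f_m)^k\cO^\circ(P).
\]
\end{proposition}

\begin{proof}
The module $\bZ[T_1,\dots,T_m]/(T)^k$ has a finite graded free resolution $F_\bullet$ with $F_0=\bZ[T]$, in which the first differential has entries of degree $k$ and all the others have linear entries \cite{BE75}. It becomes split exact when any $T_l$ is inverted. Let $\cF_\bullet=F_\bullet\otimes_{\bZ[T]}\cO^\circ$, where $T\mapsto f$.

The rational domains $U_l=\{|f_l|=|f|\}$ cover $P$. On $U_l$, the ideal sheaf $\cI=(f_1,\dots,f_m)\cO^\circ$ is free with generator $f_l$. Define a subcomplex $\cG_\bullet\subseteq\cF_\bullet$ by
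\[
\cG_0=\cI^{d+k},\qquad\cG_i=\cI^{d+1-i}\cF_i\quad(1\leq i\leq d+1),\qquad\cG_i=0\quad(i>d+1).
\]
On $U_l$, divide each term by the appropriate power of $f_l$. This identifies $\cG_\bullet$ with the part in degrees $\leq d+1$ of the specialization of $F_\bullet$ at $T\mapsto f/f_l$. That specialization is exact, since $T_l\mapsto1$. So the only possible homology sheaf of $\cG_\bullet$ is a sheaf $\mathcal Z$ in degree $d+1$, and
\[
\mathbb H^0(P,\cG_\bullet)=H^{d+1}(P,\mathcal Z)=0
\]
by Theorem~\ref{thm:cited}(a). By hypothesis $G$ is a global section of $\cG_0$. Hence its class in $\mathbb H^0(P,\cF_\bullet)$ is zero.

Now consider the spectral sequence $E_1^{-i,q}=H^q(P,\cF_i)\Rightarrow\mathbb H^{q-i}(P,\cF_\bullet)$. We have $E_2^{0,0}=\cO^\circ(P)/(f)^k$, and $G$ lies in the kernel of the edge map $E_2^{0,0}\to\mathbb H^0(P,\cF_\bullet)$. This kernel has a finite filtration by subquotients of groups $H^q(P,\cF_i)$ with $q>0$, each of which is killed by $\m$. As $\m^2=\m$, the kernel is killed by $\m$.
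\end{proof}

\section{Division on finite covers}

We now transfer Proposition~\ref{prop:base} to finite covers, with a loss that depends only on their degree.

\begin{definition}
Let $P$ be a smooth connected affinoid of dimension $n$. A \emph{cover} of $P$ is a finite map $p\colon Y\to P$ with $Y$ reduced of pure dimension $n$. Its \emph{degree} is the rank of the torsion-free $\cO(P)$-module $\cO(Y)$.
\end{definition}

We first reduce the number of generators.

\begin{lemma}\label{lem:reduction}
Let $Y$ be an affinoid of dimension $n$, and let $f_1,\dots,f_m\in\cO(Y)$ have no common zero. There are $K^\circ$-linear combinations $f'_1,\dots,f'_{n+1}$ of the $f_i$ with $|f'|=|f|$ on $Y$.
\end{lemma}

\begin{proof}
On $U_l=\{|f_l|=|f|\}$, the quotients $f_i/f_l$ lie in $\cO^\circ(U_l)$. Their reductions define a morphism $\operatorname{Spec}\widetilde\cO(U_l)\to\bP^{m-1}_{\widetilde K}$ whose source has dimension at most $n$. So the reductions of the points $[f_1(y):\dots:f_m(y)]$, for $y\in Y$, lie in a closed subset of dimension at most $n$. Choose $n+1$ linear forms over $\widetilde K$ with no common zero on this subset, and lift them to $K^\circ$.
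\end{proof}

The next lemma provides the Chow equations.

\begin{lemma}\label{lem:chow}
Let $p\colon Y\to P$ be a cover of degree $e$, and let $u\colon Y\to\bB^r$ be a morphism. There is a finite tuple $c$ of elements of $\cO^\circ(P\times\bB^r)$ with the following properties.
\begin{enumerate}[(a)]
\item The pullback of $c$ along $(p,u)\colon Y\to P\times\bB^r$ is zero.
\item For each $(x,\zeta)\in P\times\bB^r$ there is $y\in Y$ with $|\zeta-u(y)|^e\leq|c(x,\zeta)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the fraction field of the normal domain $\cO(P)$, and let $S$ be the integral closure of $\cO(P)$ in an algebraic closure $\overline F$. The algebra $\cO(Y)\otimes_{\cO(P)}F$ is a product of fields, of total degree $e$. Let $\sigma_1,\dots,\sigma_e$ be its $F$-homomorphisms to $\overline F$, each repeated according to the inseparable degree. They map $\cO(Y)$ into $S$, and they are jointly injective on it. The polynomial
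\[
C(Z,T)=\prod_{s=1}^e\ \sum_iT_i\bigl(Z_i-\sigma_s(u_i)\bigr)
\]
is a norm, so its coefficients lie in $F\cap S=\cO(P)$. Write $C=\sum_\beta c_\beta T^\beta$ with $c_\beta\in\cO(P)[Z]$, and put $c=(c_\beta)_\beta$.

When $\sigma_s$ is applied to $C(u,T)\in\cO(Y)[T]$, the factor with index $s$ vanishes. Hence $C(u,T)=0$, which is (a).

A point $x\colon\cO(P)\to K$ extends to a homomorphism $x'\colon S\to K$, and $y_s=x'\circ\sigma_s$ is a point of $Y$. The Gauss norm on $K[T]$ is multiplicative, so
\[
|c(x,\zeta)|=\prod_{s=1}^e|\zeta-u(y_s)|.
\]
This shows that $|c|\leq1$. Choosing the smallest factor gives (b).
\end{proof}

For the rest of the paper we put
\[
N(1,n)=n,\qquad N(e,n)=e(2n+3)-1\quad\text{for }e>1.
\]

\begin{theorem}\label{thm:cover}
Let $Y$ be a cover of degree at most $e$ of an acyclic affinoid $P$ of dimension $n$. Let $f_1,\dots,f_m\in\cO^\circ(Y)$ have no common zero, and let $g\in\cO(Y)$ satisfy $|g|\leq|f|$. Then for every $k\geq1$,
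\[
\m\,g^{N(e,n)+k}\subseteq(f_1,\dots,f_m)^k\cO^\circ(Y).
\]
\end{theorem}

\begin{proof}
Since $g\in\cO^\circ(Y)$ and $N(e,n)$ increases with $e$, we may assume that the degree is exactly $e$. If $e=1$, then $Y=P$ by normality and Proposition~\ref{prop:base} applies. Suppose that $e>1$.

Take $f'$ as in Lemma~\ref{lem:reduction}. Apply Lemma~\ref{lem:chow} to $u=(g,f'_1,\dots,f'_{n+1})\colon Y\to\bB^{n+2}$, and call the coordinates $Z_0,\dots,Z_{n+1}$. On the acyclic affinoid $P\times\bB^{n+2}$, consider the tuple
\[
\Phi=(c,Z_1^e,\dots,Z_{n+1}^e).
\]
We claim that $\Phi$ has no common zero and that $|Z_0|^e\leq|\Phi|$.

Given $(x,\zeta)$, take $y$ as in Lemma~\ref{lem:chow}(b), and put $\delta=|\zeta-u(y)|$. Then
\[
0<|f'(y)|\leq\max\{\delta,|\zeta_1|,\dots,|\zeta_{n+1}|\}\leq|\Phi(x,\zeta)|^{1/e}.
\]
This proves the first claim. For the second, $|g(y)|\leq|f'(y)|$ gives
\[
|\zeta_0|\leq\max\{\delta,|g(y)|\}\leq|\Phi(x,\zeta)|^{1/e}.
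\]

Let $k'=\lceil k/e\rceil$. Proposition~\ref{prop:base}, with $d=2n+2$, gives
\[
\m\,Z_0^{e(2n+2+k')}\subseteq(\Phi)^{k'}\cO^\circ(P\times\bB^{n+2}).
\]
Pull this back to $Y$. The tuple $c$ becomes zero, so
\[
\m\,g^{e(2n+2+k')}\subseteq(f')^{ek'}\cO^\circ(Y)\subseteq(f)^k\cO^\circ(Y).
\]
Finally, $ek'\leq k+e-1$, so the exponent on the left is at most $N(e,n)+k$.
\end{proof}

\section{Spaces of finite degree}

\subsection{Definition}

\begin{definition}\label{def:degree}
An \emph{exhaustion} of a rigid space $X$ is an admissible covering by affinoids $X_1\Subset X_2\Subset\cdots$. A space $X$ of pure dimension $n$ has \emph{degree at most $e$} if it has an exhaustion in which each $X_j$ is a cover of degree at most $e$ of some acyclic affinoid $P_j$. It has \emph{finite degree} if this holds for some $e$.
\end{definition}

A \emph{planar domain} is an admissible open subset of $\bA^1$ that has an exhaustion by planar affinoids. It may have infinitely many holes.

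\subsection{Examples}
For polyhedra, the covers come from linear projections. The projection will change with $j$, so we need a bound on its degree.

\begin{lemma}\label{lem:projection}
Let $Y$ be a reduced affinoid of pure dimension $n$, and let $t\colon Y\to\bB^r$ be finite. There are an integer $e$ and a dense Zariski open set $U$ of $n\times r$ matrices over $\widetilde K$ with the following property. If a matrix $L$ over $K^\circ$ reduces into $U$, then $L\circ t\colon Y\to\bB^n$ is a cover of degree at most $e$.
\end{lemma}

\begin{proof}
Put $\widetilde Y=\operatorname{Spec}\widetilde\cO(Y)$. The map $\widetilde t\colon\widetilde Y\to\bA^r_{\widetilde K}$ is finite, and $\dim\widetilde Y=n$. By Noether normalization, $\widetilde L\circ\widetilde t$ is finite for all $\widetilde L$ in a dense open set $U$. By B\'ezout's theorem, its generic rank is at most the degree $e$ of the projective closure of the $n$-cycle $\widetilde t_*[\widetilde Y]$.

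For a lift $L$, it follows that $L\circ t$ is finite and that $\cO^\circ(Y)$ is a finite $\cO^\circ(\bB^n)$-module. By Nakayama's lemma, its localization at the prime $\m\cO^\circ(\bB^n)$ has at most $e$ generators. So $\cO(Y)$ has rank at most $e$.
\end{proof}

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}[(a)]
\item A finite product of planar domains has degree one.
\item If $\Omega\subseteq\bR^n$ is open and convex, then $\tau^{-1}(\Omega)$ has degree one.
\item If $Y$ is a reduced affinoid of pure dimension $n$ and $t\colon Y\to\bB^r$ is finite, then $t^{-1}(\bD^r)$ has finite degree.
\item If $V$ is a reduced affine variety of pure dimension $n$ and $a_i,b_i$ are regular functions on $V$, then $\{x\in V\mid|a_i(x)|<|b_i(x)|,\ 1\leq i\leq s\}$ has finite degree.
\item Let $X$ have dimension $n$ and degree at most $e$. Let $X'\to X$ be finite, with $X'$ reduced of pure dimension $n$, and of generic rank at most $e'$ over each irreducible component of $X$. Then $X'$ has degree at most $ee'$.
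\end{enumerate}
\end{theorem}

\begin{proof}
For (a), take the product of the exhaustions and use Theorem~\ref{thm:cited}(b).

For (b), write $\Omega$ as a union of polytopes $\Delta_j$, each contained in the interior of the next. Consider the monomials $z_i^{\pm1}$ and those defining $\Delta_{j+1}$, each scaled to have norm one on $\tau^{-1}(\Delta_{j+1})$. They give a closed embedding of this affinoid in a unit polydisc, and they have norm less than one on $\tau^{-1}(\Delta_j)$. So the affinoids $\tau^{-1}(\Delta_j)$ form an exhaustion, and they are acyclic by Proposition~\ref{prop:toric}.

For (c), choose $\lambda_j\in K$ with $|\lambda_j|$ strictly increasing to $1$, and put $X_j=\{|t|\leq|\lambda_j|\}$, discarding empty terms. The maps $t/\lambda_j\colon X_j\to\bB^r$ are finite, so the $X_j$ form an exhaustion. Let $e$ be the integer that Lemma~\ref{lem:projection} attaches to $(Y,t)$. For each $j$, choose a matrix $L_j$ that satisfies the lemma both for $(Y,t)$ and for $(X_j,t/\lambda_j)$. Then $L_j\circ t$ makes $X_j$ a cover of the polydisc of radius $|\lambda_j|$. Its degree is the length of its fiber over a general point. This fiber is an open subscheme of the fiber of $L_j\circ t\colon Y\to\bB^n$ over the same point. The smaller polydisc is Zariski dense in $\bB^n$, so for a general point the latter fiber has length at most $e$.

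For (d), replace $V$ by the affine open set where no $b_i$ vanishes. Choose a closed embedding $V\subseteq\bA^r$ whose first $s$ coordinates are the $a_i/b_i$. The set in question is $V\cap(\bD^s\times\bA^{r-s})$. It is exhausted by the intersections $X_j$ of $V$ with closed polydiscs of strictly increasing radii. After rescaling the coordinates, Lemma~\ref{lem:projection} gives a linear map $\bA^r\to\bA^n$ that makes $X_j$ a cover of $\bB^n$. As in (c), the degree of this cover is at most the length of a general fiber of $V\to\bA^n$. By B\'ezout's theorem, this length is at most the degree of the projective closure of $V$.

For (e), take the inverse images of the $X_j$ and compose the finite maps.
\end{proof}

\section{The division and corona theorems}

\subsection{Passage to the limit}

\begin{lemma}\label{lem:limit}
Let $(X_j)$ be an exhaustion of $X$, let $G,F_1,\dots,F_q\in\cO(X)$, and let $C>0$. Suppose that there are $a_{l,j}\in\cO(X_j)$ with
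\[
\|a_{l,j}\|_{X_j}\leq C\qquad\text{and}\qquad\lim_{j\to\infty}\Bigl\|G-\sum_la_{l,j}F_l\Bigr\|_{X_j}=0.
\]
Then for each $\varepsilon>0$ there are $h_l\in H^\infty(X)$ with $G=\sum_lh_lF_l$ and $\|h_l\|_X\leq(1+\varepsilon)C$.
\end{lemma}

\begin{proof}
Let $E=\ell^\infty(K)/c_0(K)$ be the Banach space of bounded sequences modulo null sequences, and let $\mathbf1\in E$ be the class of $(1,1,\dots)$. For $x\in X$, the value $a_{l,j}(x)$ is defined for all large $j$. These values give an element $A_l(x)\in E$ of norm at most $C$, and
\begin{equation}\label{eq:limit}
G(x)\mathbf1=\sum_lF_l(x)A_l(x).
\end{equation}

Fix $i$, and take $\mu_s$ and $b_s$ from Lemma~\ref{lem:nuclear} for $X_i\Subset X_{i+1}$. Let $v_{l,i,s}\in E$ be the class of the sequence $\bigl(\mu_s(a_{l,j}|_{X_{i+1}})\bigr)_{j>i}$. These sequences are bounded uniformly in $s$, and $b_s\to0$. Therefore
\begin{equation}\label{eq:expansion}
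A_l(x)=\sum_sb_s(x)\,v_{l,i,s}\qquad\text{for }x\in X_i.
\end{equation}

Let $E_0\subseteq E$ be the closed span of $\mathbf1$ and all the $v_{l,i,s}$. It has countable type and contains every $A_l(x)$. Choose a functional $\lambda\colon E_0\to K$ with $\lambda(\mathbf1)=1$ and $\|\lambda\|\leq1+\varepsilon$, and put $h_l(x)=\lambda(A_l(x))$. By \eqref{eq:expansion}, the function $h_l$ agrees on $X_i$ with $\sum_s\lambda(v_{l,i,s})b_s\in\cO(X_i)$. Since $X$ is reduced, these analytic functions glue. We have $|h_l|\leq(1+\varepsilon)C$, and applying $\lambda$ to \eqref{eq:limit} gives $G=\sum_lh_lF_l$.
\end{proof}

\subsection{Division}

\begin{theorem}\label{thm:division}
Let $X$ have dimension $n$ and degree at most $e$, and put $N=N(e,n)$. Let $g,f_1,\dots,f_m\in H^\infty(X)$ satisfy $|g|\leq|f|\leq1$. Then for all $k\geq1$ and $\varepsilon>0$ there are $h_\alpha\in H^\infty(X)$ with $\|h_\alpha\|_X\leq1+\varepsilon$ and
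\[
g^{N+k}=\sum_{|\alpha|=k}h_\alpha f^\alpha.
\]
\end{theorem}

\begin{proof}
Take an exhaustion as in Definition~\ref{def:degree}. Choose nonzero elements $\pi,c_1,c_2,\dots$ of $\m$ with $c_j\to0$. The tuple $(f,c_j)$ has no common zero on $X_j$, so Theorem~\ref{thm:cover} gives
\[
\pi g^{N+k}\in(f,c_j)^k\cO^\circ(X_j)\subseteq(f)^k\cO^\circ(X_j)+c_j\cO^\circ(X_j).
\]
Thus Lemma~\ref{lem:limit} applies to $G=g^{N+k}$ and the monomials $f^\alpha$, with $C=|\pi|^{-1}$. It remains to take $|\pi|$ close to one.
\end{proof}

\begin{corollary}\label{cor:bezout}
With $X$ and $N$ as above, suppose that $f_1,\dots,f_m\in H^\infty(X)$ satisfy $0<\delta\leq|f|\leq1$. Then for each $\varepsilon>0$ there are $h_i\in H^\infty(X)$ with $\sum_ih_if_i=1$ and $\|h_i\|_X\leq(1+\varepsilon)\delta^{-(N+1)}$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:division}, take $k=1$ and let $g$ be a constant of absolute value just below $\delta$.
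\end{proof}

\subsection{Density}

\begin{theorem}\label{thm:corona}
If $X$ has finite degree, then $X(K)$ is dense in $\cM(H^\infty(X))$.
\end{theorem}

\begin{proof}
Let $\varphi\in\cM(H^\infty(X))$. We first show that, for bounded functions $g,f_1,\dots,f_m$,
\begin{equation}\label{eq:persist}
|g|\leq|f|\text{ on }X\quad\Longrightarrow\quad\varphi(g)\leq\max_i\varphi(f_i).
\end{equation}
After scaling all the functions by one constant, we may assume that $|f|\leq1$. Theorem~\ref{thm:division} then gives $\varphi(g)^{N+k}\leq2\max_i\varphi(f_i)^k$ for all $k$. Take $k$-th roots and let $k\to\infty$.

Given $u_1,\dots,u_s\in H^\infty(X)$, let $u$ be the product of those $u_i$ with $\varphi(u_i)>0$, the empty product being $1$. For real numbers $0<\alpha<\varphi(u)$ and $\beta_i>\varphi(u_i)$, put
\[
W=\{\psi\in\cM(H^\infty(X))\mid\psi(u)>\alpha\text{ and }\psi(u_i)<\beta_i\text{ for all }i\}.
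\]
These sets form a basis of neighborhoods of $\varphi$. Indeed, the lower bound on $\psi(u)$ and the upper bounds on its factors bound each factor $\psi(u_i)$ from below, and this bound tends to $\varphi(u_i)$ as $\alpha\to\varphi(u)$ and $\beta_l\to\varphi(u_l)$.

Suppose that some $W$ contains no point of $X$. Choose $a,b_i\in K^\times$ with $\alpha<|a|<\varphi(u)$ and $\varphi(u_i)<|b_i|<\beta_i$. Put
\[
g=u/a,\qquad v_i=u_i/b_i,\qquad\theta=\min_i\beta_i/|b_i|>1.
\]
At each $x\in X$, either $|g(x)|<1$ or $|v_i(x)|\geq\theta$ for some $i$. Choose $M\geq1$ with $\theta^M\geq\|g\|_X$. Then
\[
|g|\leq\max\{1,|v_1^M|,\dots,|v_s^M|\}\qquad\text{on }X.
\]
Since $\varphi(v_i)<1$, implication \eqref{eq:persist} gives $\varphi(g)\leq1$. This contradicts $|a|<\varphi(u)$.
\end{proof}

\begin{remark}\label{rem:reinhardt}
Let $\Omega\subseteq\bR^n$ be open, convex, and stable under decreasing the coordinates. The associated complete Reinhardt domain $X\subseteq\bA^n$ is the union of the closed polydiscs about the origin whose logarithmic radii lie in $\Omega$. The ball $\{\sum|z_i|^2<1\}$ is an example. A bounded Laurent series on $\tau^{-1}(\Omega)$ has no negative exponents, so restriction is an isometric isomorphism $H^\infty(X)\cong H^\infty(\tau^{-1}(\Omega))$. By Theorem~\ref{thm:examples}(b), the conclusions of Theorems~\ref{thm:division} and~\ref{thm:corona} hold for $X$, with $N=n$.
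\end{remark}

\subsection{Dependence on the degree}
We close with an example in the spirit of Cole's construction \cite{Gam78}.

\begin{example}\label{ex:fermat}
Fix $c\in K$ with $0<|c|<1$. For an integer $e\geq2$ that is invertible in $\widetilde K$, let
\[
W_e=\{(z,w)\in\bD^2\mid z^e+w^e=c^e\}.
\]
This smooth curve is finite of rank $e$ over the $z$-disc, so it has degree at most $e$. On it, $\max\{|z|,|w|\}\geq|c|$. We claim that every bounded solution of $h_1z+h_2w=1$ has $\|h_1\|\geq|c|^{-e}$.

Put $s=z^e$. Then $\cO(W_e)$ is free over the ring of functions on the $s$-disc, with basis $z^iw^j$ for $0\leq i,j<e$. The summands are the isotypic components for $\mu_e\times\mu_e$. Since $|e|=1$, the projections onto them do not increase norms. Let $z^{e-1}a(s)$ and $w^{e-1}b(s)$ be the corresponding components of $h_1$ and $h_2$. The invariant part of the equation reads
\[
s\,a(s)+(c^e-s)\,b(s)=1.
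\]
So $a(c^e)=c^{-e}$. Letting $|s|\to1$ and using the maximum principle, we get
\[
\|h_1\|\geq\|z^{e-1}a\|=\|a\|_{\bD}\geq|c|^{-e}.
\]

Hence the exponent $N+1$ in Corollary~\ref{cor:bezout} cannot be taken below $e$, even for smooth curves. On the disjoint union $X$ of the curves $W_e$, the functions $z$ and $w$ generate a proper ideal of $H^\infty(X)$. Some $\varphi\in\cM(H^\infty(X))$ therefore vanishes on both \cite[Theorem~1.2.1]{Ber90}, and it is not in the closure of $X(K)$.
\end{example}

\end{document}
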